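\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\GG{\mathbb G}
\newcommand\AAA{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\one{\mathbf 1}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\DM{\mathrm{DM}}
\newcommand\Gr{\mathrm{Gr}}
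\newcommand{\q}{/\!\!/}
\newcommand\ph{\varphi}

\begin{document}
\begin{center}
\LARGE\textsf{Dual Graph Hypersurfaces and a Motivic $c_2$ Invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every log-divergent graph with at least 3 loops is duality admissible, and that this holds already in the Grothendieck ring of varieties and for Voevodsky motives. Modulo $\LL^3$, the 4 representations of the Feynman period have the same class and, up to a shift, the same motive. With rational coefficients we determine, for each number of edges and vertices, the largest power of $\LL$ that divides the motives of all dual graph hypersurfaces. These results control Frobenius eigenvalues and Hodge numbers in each cohomological degree.
\end{abstract}

\section{Introduction}
Bloch, Esnault and Kreimer \cite{BEK} attached a motive to the Feynman period of a primitive graph. Such motives are hard to compute, and by Belkale and Brosnan \cite{BB} the underlying hypersurfaces can be very complicated. Much of what we know about them comes from the $c_2$ invariant of Schnetz \cite{Sch} and Brown--Schnetz \cite{BS}, which is one coefficient of the point-counting function. It is expected to share all symmetries of the period; at primes, the completion and twist symmetries were proved by Panzer and Yeats \cite{PY}. Here we study its independence of the integral representation, and we show that this comes from an isomorphism of motives.
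\medskip

Let $G$ be a connected graph with $N_G$ edges, $n_G+1$ vertices and $h_G=N_G-n_G$ loops. Multiple edges and self-loops are allowed. Summing over spanning trees, put
\begin{equation}
\Psi_G=\sum_T\prod_{e\notin T}\alpha_e,\qquad \ph_G=\sum_T\prod_{e\in T}\alpha_e,
\end{equation}
and let $X_G=\cV(\Psi_G)$ and $Z_G=\cV(\ph_G)$ be their zero loci in $\AAA^{N_G}$. We write $[X]_q=\#X(\FF_q)$. The graph is log-divergent if $N_G=2h_G$. Its Feynman integrand can then be written in parametric, dual parametric, momentum or position space. The poles are $X_G$, $Z_G$ and two unions of quadrics, and we denote their complements by $Y_G^{par}$, $Y_G^{dual}$, $Y_G^{mom}$, $Y_G^{pos}$. Dividing the number of points of each polar locus by $q^2$ and reducing mod $q$ gives the four $c_2$ invariants.

The equality $c_2=c_2^{dual}$ was observed experimentally in \cite{Sch}, and $c_2=c_2^{mom}$ was proved by Brown, Schnetz and Yeats \cite{BSY}. Doryn \cite{D1} showed that all four agree if $G$ is \emph{duality admissible}, which means that $q^3$ divides $[Z_\gamma]_q$ for certain sub-quotients $\gamma$ of $G$ (Definition \ref{def:adm}).

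\begin{conjecture}[\cite{D1,D2}]\label{conj}
Every log-divergent graph with $h_G\geq3$ is duality admissible.
\end{conjecture}

The main theorem of \cite{D2} is the case $h_G\leq18$. Its proof needs a cycle of length at most 4 in each $\gamma$. It also uses the Chevalley--Warning theorem, which fails in the Grothendieck ring \cite{Huh}, so it only concerns numbers of points. The question in the Grothendieck ring is raised in \cite{D1}.

We remove both restrictions. Let $k$ be a perfect field of exponential characteristic $p$. We write $[X]\in K_0(Var_k)$ for the class of a variety, $M_c(X)$ for the motive that realizes to $H^*_c(X)$, and $\LL$ for the class or the motive of $\AAA^1$. Congruences of motives are defined in Section 3.

\begin{theorem}\label{thmA}
Let $G$ be a log-divergent graph with $h_G\geq3$. Take motives with coefficients in $\ZZ[1/p]$.
\begin{enumerate}
\item[i)] Each hypersurface in the definition of duality admissibility has class and motive divisible by $\LL^3$. In particular, Conjecture \ref{conj} holds.
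\item[ii)] The classes and motives of the four complements are divisible by $\LL^2$, and
\begin{gather*}
[Y_G^{mom}]\equiv[Y_G^{par}]\equiv[Y_G^{dual}]\equiv[Y_G^{pos}]\mod\LL^3,\\
M_c(Y_G^{mom})[N_G]\equiv M_c(Y_G^{par})\equiv M_c(Y_G^{dual})\equiv M_c(Y_G^{pos})[N_G]\mod\LL^3.
\end{gather*}
\end{enumerate}
\end{theorem}

The sub-quotients in part i) have $N_\gamma>2n_\gamma$. The exponent 3 is the first case of a much stronger divisibility. For $n\geq1$ define
\begin{equation}\label{mu}
\mu(N,n):=\min_{1\leq d\leq\lceil n/2\rceil}\big\{d(d-1)+\max(0,N-dn)\big\}.
\end{equation}

\begin{theorem}\label{thmB}
Take motives with coefficients in $\QQ$. Let $N\geq n\geq1$ and $\mu=\mu(N,n)$.
\begin{enumerate}
\item[i)] Every connected graph with $N_G=N$ and $n_G=n$ satisfies $M_c(Z_G)\equiv0\bmod\LL^\mu$. The same holds for $X_G$ if $N_G=N$ and $h_G=n$.
\item[ii)] The exponent for $Z_G$ is optimal. There are a connected graph with $N_G=N$, $n_G=n$ and an integer $i$, both independent of $k$, such that
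\[
M_c(Z_G)\equiv\LL^\mu[i]\mod\LL^{\mu+1}.
\]
\end{enumerate}
\end{theorem}

For $n\geq5$ the exponent is $3,4,5$ at $N=2n+1,\,2n+2,\,2n+3$, and it is $6$ for $2n+4\leq N\leq3n$. For $N=dn$ and $n\geq2d-1$ it is $d(d-1)$. In this last case the theorem of Ax \cite{Ax} and its cohomological versions \cite{DD,EK} give only $d-1$. Theorem \ref{thm:div} refines part i) for an individual graph in terms of its self-stresses. The consequences for Frobenius eigenvalues and Hodge numbers are in Corollary \ref{cor:real}. Point counts do not suffice for these, since they only see the alternating sum of the cohomology groups.

In Section 2 we write the graph polynomials as symmetric determinants. Section 3 contains the computations modulo $\LL^3$, which use only stratifications and affine bundles. The main new tool is in Section 4: the complement of a symmetric determinant is resolved by exterior powers of the even part of the motive of its projectivized kernel. In Section 5 we construct the extremal graphs and prove the two theorems.

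\section{Symmetric determinants}
A variety is a reduced separated $k$-scheme of finite type. An affine bundle is a torsor under a vector bundle.

\begin{definition}
A \emph{family of type $(N,n)$} over a variety $T$ is a matrix $A=\sum_{e=1}^N\alpha_eA_e$, where the $A_e$ are symmetric $n\times n$ matrices of regular functions on $T$. We put $S=T\times\AAA^N$, let $S_c\subset S$ be the locus where $A$ has corank $c$, and set
\[
Y:=S_0=\{\det A\neq0\}.
\]
A \emph{configuration} is a family over a point with $A_e=v_ev_e^t$ for vectors $v_e\in k^n$.
\end{definition}

The $A_e$ may be linearly dependent, and the $v_e$ need not span $k^n$. For $n=0$ we have $Y=S$. Over $S_c$ the kernel of $A$ is a subbundle of rank $c$.

\begin{example}\label{ex:graphs}
Orient $G$ and choose a root vertex. Let $v_e\in\ZZ^{n_G}$ be the boundary of the edge $e$, with the root coordinate omitted. The matrix-tree theorem gives $\det A=\ph_G$, also for disconnected $G$, where both sides vanish. If instead $G$ is connected and $v_e\in\ZZ^{h_G}$ lists the coefficients of $e$ in a basis of $H_1(G,\ZZ)$, then $\det A=\Psi_G$; see \cite[Section 2]{BEK}. So $Y_G^{dual}$ and $Y_G^{par}$ come from configurations of types $(N_G,n_G)$ and $(N_G,h_G)$.
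\end{example}

A configuration also defines quadrics in $(x,x',y,y')\in(\AAA^n)^4$,
\begin{equation}
Q_e=(v_e^tx)(v_e^ty)+(v_e^tx')(v_e^ty'),
\end{equation}
and we put $Y^Q=\{Q_1\cdots Q_N\neq0\}\subset\AAA^{4n}$. The $Q_e$ are the inverse propagators for the split metric of \cite{BSY}. For the two configurations of Example \ref{ex:graphs}, $Y^Q$ is $Y_G^{pos}$ and $Y_G^{mom}$ respectively.

For a family and $1\leq d\leq n$, consider the incidence variety
\begin{equation}
\Sigma_d=\{(s,U)\in S\times\Gr(d,n):\ U\subset\ker A(s)\}.
\end{equation}
For graphs, $\Sigma_1$ was used by Bloch \cite{Bl}. The geometric fibres of $\Sigma_d\to T\times\Gr(d,n)$ are linear subspaces of $\AAA^N$. Let $s_d$ be their smallest dimension.

\begin{lemma}\label{lem:stress}
One has $s_d\geq N-dn+\binom d2$.
\end{lemma}
\begin{proof}
Among all symmetric matrices, those that annihilate a given $U$ form a subspace of codimension $\binom{n+1}2-\binom{n-d+1}2=dn-\binom d2$.
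\end{proof}

\begin{remark}\label{rem:stress}
For the configuration of $\ph_G$, a basis of $U$ assigns to each vertex $v$ a point $P_v$ of $d$-space, with the root at the origin. The condition $U\subset\ker A$ says that $\sum_{e=vw}\alpha_e(P_v-P_w)=0$ at each $v$. Thus $s_d$ is the dimension of the space of self-stresses of a generic $d$-dimensional framework on $G$ over $\bar k$.
\end{remark}

For disjoint $I,J\subset E(G)$, let $\ph^J_I$ be the coefficient of $\prod_{e\in J}\alpha_e$ in $\ph_G$, with $\alpha_e=0$ for $e\in I$. It equals $\ph_{G\backslash I\q J}$ if $J$ is a forest, and it is zero otherwise.

\begin{definition}[\cite{D1,D2}]\label{def:adm}
A log-divergent graph with $n_G\geq3$ is \emph{duality admissible} if $q^3$ divides the number of $\FF_q$-points of $\cV(\ph^J_I)\subset\AAA^{N_G-|I|-|J|}$ for all $q$ and all disjoint $I,J$ with $|I|<|J|\leq n_G$ and $|I|\leq n_G-3$.
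\end{definition}
The bound $|J|\leq n_G=\deg\ph_G$ is left implicit in \cite{D2}.

\section{$K_0(Var_k)$ and motives}
Let $R$ be $\ZZ[1/p]$ or $\QQ$. For a variety $S$, let $\DM(S)$ be the tensor triangulated category of cdh-motives over $S$ with coefficients in $R$. These categories have the six operations, and for $S$ a point one recovers Voevodsky's category \cite{CD1,CD2}. For $f:X\to S$ put $M_c(X/S)=f_!\one$, and omit $S$ if it is a point. Put $\LL=\one(-1)[-2]$; this object is invertible. We use the following standard properties from \cite{CD1,CD2}.
\begin{description}
\item[(M1)] For $X'\subset X$ closed there is an exact triangle
\[
M_c((X\backslash X')/S)\to M_c(X/S)\to M_c(X'/S),
\]
natural for automorphisms of the pair. Given a finite stratification of $S$, every object of $\DM(S)$ is an iterated extension of the extensions by zero of its restrictions to the strata.
\item[(M2)] $M_c(-/S)$ commutes with base change and takes fibre products to tensor products.
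\item[(M3)] If $E\to X$ is an affine bundle of rank $r$, then $M_c(E/S)\cong M_c(X/S)\otimes\LL^r$.
\item[(M4)] If $X\to S$ is smooth of relative dimension $m$, then $M_c(X/S)\cong M(X/S)\otimes\LL^m$, compatibly with open immersions. Here the homological motive $M(X/S)$ is covariant in $X$ and takes affine bundles to isomorphisms. A map $M(X/S)\to\LL^{-j}$ is the same as a motivic cohomology class in $H^{2j,j}(X)$. For a vector bundle $V$ of rank $e$ on $S$, the powers $1,\xi,\dots,\xi^{e-1}$ of the hyperplane class give $M(\PP(V)/S)\cong\bigoplus_{j=0}^{e-1}\LL^{-j}$.
\end{description}

\begin{definition}
Let $\cD^r\subset\DM(k)$ be the smallest triangulated subcategory that is closed under direct summands and contains $M_c(X)\otimes\LL^r$ for all varieties $X$. A motive is \emph{divisible by $\LL^r$} if it lies in $\cD^r$. We write $M\equiv M'\bmod\LL^r$ if $M$ and $M'$ are isomorphic in the Verdier quotient $\cD^0/\cD^r$.
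\end{definition}

Quotients of this kind underlie the birational motives of Kahn and Sujatha \cite{KS}.

In the rest of this section $R=\ZZ[1/p]$, and we treat classes and motives together. A variety is \emph{$r$-divisible} if both its class and its motive are divisible by $\LL^r$.

\begin{lemma}\label{lem:rules}
\textbf{a)} Let $X'\subset X$ be closed. If two of $X$, $X'$, $X\backslash X'$ are $r$-divisible, so is the third.\\
\textbf{b)} An affine bundle of rank $s$ over an $r$-divisible variety is $(r+s)$-divisible.\\
\textbf{c)} Let $X\subset T\times\AAA^N$ be defined by equations that are homogeneous linear on $\AAA^N$. If all fibres over $T$ have dimension at least $r$, then $X$ is $r$-divisible.
\end{lemma}
\begin{proof}
Parts a) and b) follow from the scissors relation, (M1) and (M3). For c), stratify $T$ by the rank of the linear system and apply b) and a).
\end{proof}

We write $X\sim X'[i]$ if both $[X]\equiv(-1)^i[X']$ and $M_c(X)\equiv M_c(X')[i]$ hold mod $\LL^3$. Let $X'\subset X$ be closed. Then $X\backslash X'\sim X$ if $X'$ is 3-divisible, and $X\backslash X'\sim X'[-1]$ if $X$ is 3-divisible.

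For classes of graph hypersurfaces the next lemma is known \cite{Sch,BS,D1}.

\begin{lemma}\label{lem:two}
For a configuration with $N\geq n+2$, the variety $Y$ is 2-divisible.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ we have $Y=\AAA^N$. Let $n>0$. If all $v_e$ vanish, $Y$ is empty. Otherwise we may assume that $v_1$ is the first basis vector. Let $A'=A|_{\alpha_1=0}$ and write $\det A=f^1\alpha_1+f_1$. Then $f_1=\det A'$, and $f^1$ is the $(1,1)$ cofactor of $A'$. This cofactor is the determinant of a configuration of type $(N-1,n-1)$.

Let $T=\AAA^{N-1}\backslash\cV(f^1,f_1)$. The variety
\[
\{((a:b),\alpha')\in\PP^1\times\AAA^{N-1}:\ f^1a+f_1b\neq0\}
\]
is an affine line bundle over $T$. It is the union of $Y$ and the closed subset $\{b=0,\ f^1\neq0\}$, which is 2-divisible by induction. So it suffices to show that $T$ is 1-divisible.

Consider $C=\{(\alpha',x)\in\AAA^{N-1}\times\AAA^n: A'x=0,\ x_1=0\}$. Its fibres over the $x$ with $x_1=0$ have dimension at least $N-1-n\geq1$, so $C$ is 1-divisible. Its fibre over $\alpha'$ is nonzero exactly when $f^1=f_1=0$. This is clear if $A'$ has corank $0$ or at least $2$. If $\ker A'$ is a line spanned by $x$, then the adjugate of $A'$ is $\lambda xx^t$ with $\lambda\neq0$, so $f^1=\lambda x_1^2$ and the claim holds again. Thus $T$ is an open subset of $C$ whose complement is 1-divisible by Lemma \ref{lem:rules} c). Hence $T$ is 1-divisible.
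\end{proof}

Following \cite[Section 3]{BSY}, we attach to a configuration the variety
\begin{equation}
W=\{(\alpha,x,x')\in\AAA^N\times\AAA^n\times\AAA^n:\ Ax=Ax'=0\}.
\end{equation}
It contains $Y$ as the open subset $\det A\neq0$. We study it through its two projections.

\begin{lemma}\label{lem:W}
\textbf{i)} If $N\geq n+2$, then $W\backslash Y$ is 3-divisible.\\
\textbf{ii)} If $N\geq n$, then $W$ is $r$-divisible for $r=\min\big(N-n,\ \max(1,N-2n+2)\big)$.
\end{lemma}
\begin{proof}
i) The variety $W'=\{(\alpha,x):Ax=0\}$ is 2-divisible, since its fibres over $x$ have dimension at least $N-n$. Over $S_c$ it is a vector bundle of rank $c$. The parts with $c\geq2$ are therefore 2-divisible, and so is the part with $c=0$ by Lemma \ref{lem:two}. Hence $W'|_{S_1}$ is 2-divisible. Now $W|_{S_1}$ is a line bundle over $W'|_{S_1}$, so it is 3-divisible. For $c\geq2$, $W|_{S_c}$ is a vector bundle of rank $2c\geq4$.

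ii) Project to $(x,x')$. Where these vectors are dependent, the fibres have dimension at least $N-n$. Stratify the remaining locus by the first index $i$ with $x_i\neq0$, and write $x'=x''+\lambda x$ with $x''_i=0$. The equations become $Ax=Ax''=0$, so $\lambda$ gives a factor $\AAA^1$. These $2n$ linear equations in $\alpha$ satisfy the nontrivial relation $x''^t(Ax)=x^t(Ax'')$. So their solution spaces have dimension at least $\max(0,N-2n+1)$. Apply Lemma \ref{lem:rules}.
\end{proof}

\begin{proposition}\label{prop:three}
For a configuration with $N>2n$ and $N\geq n+3$, the variety $Y$ is 3-divisible.
\end{proposition}
\begin{proof}
Both $W$ and $W\backslash Y$ are 3-divisible by Lemma \ref{lem:W}.
\end{proof}

Next we lift the Schwinger trick of \cite{BSY,D1} from point counts to classes and motives.

\begin{proposition}\label{prop:schwinger}
For a configuration with $N=2n$ and $n\geq3$, one has $Y^Q\sim Y[-N]$.
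\end{proposition}
\begin{proof}
Let $E=\{1,\dots,N\}$. For $I\subset E$ put $j=N-|I|$ and $V_I=\cV(Q_e:e\in I)\subset\AAA^{4n}$. Let $A_I$ and $W_I$ belong to the configuration $(v_e)_{e\in I}$. We claim that
\begin{equation}\label{VW}
V_I\sim\AAA^j\times W_I.
\end{equation}
For $I=\emptyset$ both sides are $\AAA^{4n}$. Otherwise we use the identity
\begin{equation}\label{universal}
\sum_{e\in I}\alpha_eQ_e=y^tA_Ix+y'^tA_Ix'.
\end{equation}
It shows that the fibres of $V_I$ and $W_I$ over $(x,x')$ are the kernels of a linear map $\AAA^{2n}\to\AAA^{|I|}$ and of its transpose. Stratifying by the rank gives $[V_I]=\LL^j[W_I]$. For motives, consider the hypersurface in $\AAA^{|I|}\times\AAA^{4n}$ on which \eqref{universal} equals 1. It is an affine bundle of rank $|I|-1$ over $\AAA^{4n}\backslash V_I$, and of rank $2n-1$ over $\AAA^{|I|+2n}\backslash W_I$. Since the motive $\LL$ is invertible,
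\[
M_c(\AAA^{4n}\backslash V_I)\cong M_c(\AAA^{|I|+2n}\backslash W_I)\otimes\LL^j.
\]
The ambient affine spaces are 3-divisible, and \eqref{VW} follows.

For $I\neq E$ the variety $V_I$ is 3-divisible. For $j\geq3$ this is immediate from \eqref{VW}. For $j=2$, $W_I$ is 1-divisible by Lemma \ref{lem:W} ii). For $j=1$ we have $|I|\geq n+2$, so $W_I$ is 2-divisible by Lemmas \ref{lem:two} and \ref{lem:W} i). By induction on $|I'|$, the variety $V_I\cap\{\prod_{e\in I'}Q_e\neq0\}$ is then 3-divisible for all disjoint $I,I'$ with $I\cup I'\neq E$.

Let $\Omega_t=\{Q_1=\dots=Q_t=0,\ Q_{t+1}\cdots Q_N\neq0\}$. The union $\Omega_{t-1}\cup\Omega_t$ has no condition on $Q_t$, so it is 3-divisible. As $\Omega_t$ is closed in it, $\Omega_{t-1}\sim\Omega_t[-1]$. Thus $Y^Q=\Omega_0\sim V_E[-N]$. Finally $V_E\sim W\sim Y$ by \eqref{VW} and Lemma \ref{lem:W} i).
\end{proof}

\section{An exterior power formula}
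In this section $R=\QQ$, and we fix a family of type $(N,n)$ with $n\geq1$ over a variety $T$. Put
\[
\cE=M_c(\Sigma_1/S)\in\DM(S).
\]
Over $S_c$ this is the motive $\one\oplus\LL\oplus\dots\oplus\LL^{c-1}$ of the projectivized kernel. We first show that the even powers of $\LL$ split off over the whole of $S$, because $A$ is symmetric.

\begin{proposition}\label{prop:split}
There are a direct summand $\cP$ of $\cE$ and a map $u:\one\to\cP$ such that, for every $c\geq0$,
\begin{equation}\label{stalk}
\cP|_{S_c}\cong\bigoplus_{0\leq i<c,\ i\ \mathrm{even}}\LL^i,
\end{equation}
and for $c\geq1$ the restriction of $u$ is the inclusion of the summand with $i=0$.
\end{proposition}
\begin{proof}
Let $P=S\times\PP^{n-1}$ and $P^\circ=P\backslash\Sigma_1$, and let $\xi$ be the hyperplane class. By (M4), the classes $\xi^{n-1-i}$ identify $M_c(P/S)$ with $\bigoplus_{i=0}^{n-1}\LL^i$. Their restrictions to $P^\circ$ are maps $\theta_i:M_c(P^\circ/S)\to\LL^i$. By (M1), $\cE$ is the cone of $\theta=(\theta_i)_i$.

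Consider
\[
O=\{(s,x,y)\in S\times\PP^{n-1}\times\PP^{n-1}:\ y^tA(s)x\neq0\}.
\]
Forgetting $y$ makes $O$ an affine bundle over $P^\circ$, so $M_c(P^\circ/S)\cong M(O/S)\otimes\LL^{n-1}$. Since $A$ is symmetric, the exchange of $x$ and $y$ acts on $O$. Let $\sigma$ be $(-1)^{n-1}$ times the induced involution of $M_c(P^\circ/S)$. The section $y^tAx$ trivializes $\mathcal O(1,1)$ on $O$, so the two hyperplane classes satisfy $\xi_y=-\xi_x$ there. Therefore
\begin{equation}
\theta_i\circ\sigma=(-1)^i\theta_i.
\end{equation}
Write $M_c(P^\circ/S)=M^+\oplus M^-$ according to the eigenvalues of $\sigma$. Then $\theta$ is the direct sum of two maps
\[
\theta^+:M^+\to\bigoplus_{i\ \mathrm{even}}\LL^i,\qquad\theta^-:M^-\to\bigoplus_{i\ \mathrm{odd}}\LL^i.
\]
Let $\cP$ be the cone of $\theta^+$. It is a direct summand of $\cE$. Let $u$ be the map to $\cP$ from the summand $\LL^0$ of the target of $\theta^+$.

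Now restrict to $S_c$. Linear projection from the kernel makes $P^\circ$ an affine bundle over $\PP(\mathcal O^n/\ker A)$, and $\xi$ is the pull-back of the hyperplane class. (For $c=n$ both spaces are empty.) By (M4), the $\theta_i$ with $c\leq i\leq n-1$ give an isomorphism from $M_c(P^\circ/S)|_{S_c}$ to $\bigoplus_{i=c}^{n-1}\LL^i$. So the components of $\theta^+$ with $i\geq c$ form an isomorphism, and the sum of the remaining even $\LL^i$ maps isomorphically to the cone. This proves \eqref{stalk} and the claim about $u$.
\end{proof}

The exterior power $\Lambda^dM$ is the sign part of $M^{\otimes d}$ under the symmetric group. It commutes with restriction. The symmetry of $\LL\otimes\LL$ is the identity, so exterior powers of sums of powers of $\LL$ are computed as for sums of line bundles. On the other hand, $\Lambda^d(\one[1])=\one[d]$. We also need the following standard fact; see \cite{Gu}.
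\begin{description}
\item[(M5)] For an exact triangle $M'\to M\to M''$, the object $\Lambda^mM$ is an iterated extension of the objects $\Lambda^dM'\otimes\Lambda^{m-d}M''$, $0\leq d\leq m$, each occurring once.
\end{description}
It holds because $\DM(S)$ comes from a $\QQ$-linear symmetric monoidal model category: one filters $M^{\otimes m}$ by the number of factors in $M'$ and takes sign parts.

Let $a$ be the map from $S$ to the point. The next lemma is a version, for kernels of varying dimension, of the classical description of the cohomology of a Grassmannian as an exterior power.

\begin{lemma}\label{lem:wedge}
For $1\leq d\leq n$ one has $a_!\Lambda^d\cE\cong M_c(\Sigma_d)\otimes\LL^{\binom d2}$.
\end{lemma}
\begin{proof}
For a vector bundle $V$ of rank $e$ on a variety $B$, with $1\leq e\leq d$, let $F(V)$ be the variety of $d$-tuples of lines that span a fibre of $V$. We claim that the sign part of $M_c(F(V)/B)$ is $0$ for $e<d$ and is $\LL^{\binom d2}$ for $e=d$.

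If $F(V)$ is replaced by the whole $d$-fold fibre power of $\PP(V)$, this is true, because by (M2) and (M4) the sign part is $\Lambda^d(\one\oplus\LL\oplus\dots\oplus\LL^{e-1})$. The complement of $F(V)$ in the fibre power is stratified by the dimension $e'<e$ of the span. The strata are stable under permutations, and they are the varieties $F(\cU)$ for the tautological bundles $\cU$ on $\Gr(e',V)$. Their sign parts vanish by induction on $e$. The claim follows from (M1).

By (M2), $a_!\Lambda^d\cE$ is the sign part of $M_c(\Sigma_1\times_S\dots\times_S\Sigma_1)$. Stratify this fibre power in the same way. The stratum with span of dimension $e$ is $F(\cU)$ for the tautological bundle on $\Sigma_e$. By the claim only $e=d$ contributes, and it gives the stated motive.
\end{proof}

\begin{theorem}[Exterior power formula]\label{thm:koszul}
Put $B_d=a_!\Lambda^d\cP$. The motive $M_c(Y)$ is an iterated extension of the objects
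\[
B_d[-d],\qquad0\leq d\leq\lceil n/2\rceil,
\]
each occurring once. One has $B_0=M_c(T)\otimes\LL^N$. For $d\geq1$, the motive $B_d$ is divisible both by $\LL^{d(d-1)}$ and by $\LL^{\binom d2+s_d}$.
\end{theorem}
\begin{proof}
Let $m=\lceil n/2\rceil$ and let $\cQ$ be the cone of $u$. Over $S_c$ with $c\geq1$, Proposition \ref{prop:split} shows that $\cQ$ is a sum of $\lceil c/2\rceil-1<m$ powers of $\LL$. So $\Lambda^m\cQ$ vanishes there. Over $Y$ we have $\cP=0$ and $\cQ=\one[1]$. By (M1),
\[
\Lambda^m\cQ\cong M_c(Y/S)[m].
\]
Applying (M5) to $\cP\to\cQ\to\one[1]$ expresses this object as an iterated extension of the $\Lambda^d\cP[m-d]$. Shift by $-m$ and apply $a_!$ to get the first assertion. Clearly $B_0=M_c(S)$.

By \eqref{stalk}, the restriction of $\Lambda^d\cP$ to any $S_c$ is a sum of powers $\LL^i$ with
\[
i\geq0+2+\dots+2(d-1)=d(d-1).
\]
So $B_d$ is an iterated extension of motives $M_c(S_c)\otimes\LL^i$ with such $i$, which gives the first divisibility. For the second, $B_d$ is a direct summand of $a_!\Lambda^d\cE\cong M_c(\Sigma_d)\otimes\LL^{\binom d2}$, and $M_c(\Sigma_d)$ is divisible by $\LL^{s_d}$ by Lemma \ref{lem:rules} c).
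\end{proof}

\begin{theorem}\label{thm:div}
The motives $M_c(Y)$ and $M_c(S\backslash Y)$ are divisible by $\LL^\rho$, where
\begin{equation}
\rho=\min_{1\leq d\leq\lceil n/2\rceil}\max\Big(d(d-1),\ \binom d2+s_d\Big)\ \geq\ \mu(N,n).
\end{equation}
\end{theorem}
\begin{proof}
Since $\rho\leq s_1\leq N$, the motive $B_0=M_c(S)$ is divisible by $\LL^\rho$. So are the other $B_d$, by Theorem \ref{thm:koszul}. The inequality follows from Lemma \ref{lem:stress}.
\end{proof}

\begin{remark}
At a point of corank $c$, the trace of Frobenius on $\Lambda^d\cP$ is $q^{d(d-1)}$ times the Gaussian binomial coefficient $\binom{\lceil c/2\rceil}d_{q^2}$. Such coefficients, and the grouping of ranks in pairs, are familiar from the character sums of symmetric matrices computed by Schmidt \cite{Schm}.
\end{remark}

\section{Extremal graphs and Conclusion}
For a simple graph $H$ on $n$ vertices, let $\cS(H)$ be the space of symmetric $n\times n$ matrices whose off-diagonal entries vanish outside the edges of $H$. Let $Y(H)\subset\cS(H)$ consist of the invertible ones. The cone $\hat H$ is obtained by joining a new root to all vertices of $H$. Its matrix from Example \ref{ex:graphs} identifies $\AAA^{n+|E(H)|}$ with $\cS(H)$, so
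\begin{equation}\label{cone}
Y^{dual}_{\hat H}\cong Y(H).
\end{equation}
This observation is due to Stanley \cite{St}.

We keep $R=\QQ$. Fix $d\geq1$ and put $r=d(d-1)$. We call a variety \emph{negligible} if its motive is divisible by $\LL^{r+1}$.

\begin{lemma}\label{lem:negl}
\textbf{i)} For a family with $n\geq2d-2$ and $N>dn$, the variety $Y$ is negligible.\\
\textbf{ii)} For a family with $n\geq2d-1$ and $N=dn-1$, the variety $\AAA^1\times Y$ is negligible.\\
\textbf{iii)} For the complete graph, $M_c(Y(K_{2d-1}))\equiv\LL^r[-d]\bmod\LL^{r+1}$.
\end{lemma}
\begin{proof}
The case $n=0$ occurs only in i) with $d=1$, where it is trivial. Otherwise we apply Theorem \ref{thm:koszul}. The motive $B_d$ is divisible by $\LL^r$, and $B_e$ is divisible by $\LL^{r+1}$ for $e>d$. For $0\leq e\leq d$, Lemma \ref{lem:stress} shows that $B_e$ is divisible by $\LL$ to the power
\[
e(e-1)+N-en=r+(N-dn)+(d-e)(n-d-e+1).
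\]
For $e<d$ the last product is nonnegative if $n\geq2d-2$, and positive if $n\geq2d-1$. This proves i) and ii).

In iii) we have $n=2d-1$ and $N=dn$, so only $B_d[-d]$ survives. By \eqref{stalk}, $\Lambda^d\cP$ vanishes away from the zero matrix and equals $\LL^r$ at it. Hence $B_d=\LL^r$.
\end{proof}

The elimination in the next proof is modelled on denominator reduction \cite{BS}, with Lemma \ref{lem:negl} in place of the Chevalley--Warning theorem.

\begin{lemma}\label{lem:insert}
Let $H$ be a simple graph with $n\geq2d-1$ vertices and $(d-1)n$ edges, and let $0\leq b\leq d-1$. Let $v_1,\dots,v_b,w_1,\dots,w_b$ be distinct vertices. Assume that the $v_i$ are pairwise adjacent, that the $w_i$ are pairwise adjacent, and that $v_iw_j$ is an edge for $j\leq i$. Form $H^+$ by deleting the $b$ edges $v_iw_i$ and joining a new vertex to these $2b$ vertices. Then
\[
M_c(Y(H^+))\equiv M_c(Y(H))[-b-1]\mod\LL^{r+1}.
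\]
\end{lemma}
\begin{proof}
Let $H^-$ be $H$ without the edges $v_iw_i$, so that $\dim\cS(H^-)=dn-b$. An element of $\cS(H^+)$ has the form
\[
\begin{pmatrix}C&g\\g^t&\lambda\end{pmatrix},
\]
where $C\in\cS(H^-)$ and the vector $g$ is supported on the $v_i$ and $w_i$.

If $\lambda=0$, this matrix is invertible exactly when $g\neq0$ and the form $C$ is nondegenerate on the hyperplane $g^\perp$. Stratify by the first nonzero coordinate of $g$, which trivializes $g^\perp$. We obtain families of type $(dn-b,n-1)$, and $dn-b>d(n-1)$. So this part of $Y(H^+)$ is negligible by Lemma \ref{lem:negl} i).

If $\lambda\neq0$, the condition is $\det(C-gg^t/\lambda)\neq0$. Let $E_{ij}$ be the symmetric matrix with entry 1 at $(v_i,w_j)$ and $(w_j,v_i)$, and 0 elsewhere. For $0\leq t\leq b$, define a variety $Y_t$ with coordinates $C\in\cS(H^-)$, $z_1,\dots,z_t$, $x_{t+1},\dots,x_b$, $y_{t+1},\dots,y_b$ by
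\begin{equation}
\det\Big(C+\sum_{i\leq t}z_iE_{ii}+\sum_{t<i\leq j\leq b}x_iy_jE_{ij}\Big)\neq0.
\end{equation}
Then $Y_b=Y(H)$. Put $x_i=-g_{v_i}/\lambda$ and $y_j=g_{w_j}$. By the adjacency assumptions, all entries of $gg^t/\lambda$ outside the positions of the $E_{ij}$ with $i\leq j$ can be absorbed in $C$. So the part $\lambda\neq0$ is isomorphic to $\GG_m\times Y_0$. The variety $\AAA^1\times Y_0$ comes from a family of type $(dn+1,n)$ over the space of the $y_j$, and is negligible. Hence
\[
M_c(Y(H^+))\equiv M_c(Y_0)[-1].
\]

It remains to show that $M_c(Y_{t-1})\equiv M_c(Y_t)[-1]$ for $1\leq t\leq b$. We regard $y_{t+1},\dots,y_b$ as coordinates on the base. In $Y_{t-1}$ the variable $y_t$ occurs only in the term $x_ty_tE_{tt}$. So the closed part $x_t=0$ is $\AAA^1$ times the variety $Y$ of a family of type $(dn-1,n)$. It is negligible by Lemma \ref{lem:negl} ii). On the open part, replace $y_t$ by $z_t=x_ty_t$. This part becomes the subset $x_t\neq0$ of a variety $Y'$ whose matrix is linear in $C,z_1,\dots,z_t,x_t,\dots,x_b$. That family has type $(dn+1,n)$, so $Y'$ is negligible. The subset $x_t=0$ of $Y'$ is $Y_t$, and (M1) gives the required congruence.
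\end{proof}

For $n\geq2d-1$, let $H_n$ be the graph on $\ZZ/n$ in which two vertices are adjacent if their cyclic distance is between 1 and $d-1$. It has $(d-1)n$ edges, and $H_{2d-1}=K_{2d-1}$. The vertices $v_i=i$ and $w_i=d-1+i$ satisfy the assumptions of Lemma \ref{lem:insert} for every $b\leq d-1$. For $b=d-1$, place the new vertex between $d-1$ and $d$ on the cycle. The deleted edges are exactly the chords of length $d-1$ that pass over this gap, so $H_n^+\cong H_{n+1}$. Lemma \ref{lem:negl} iii) and induction give
\begin{equation}\label{band}
M_c(Y(H_n))\equiv\LL^r[-d(n-2d+2)]\mod\LL^{r+1}.
\end{equation}
For $d=2$ the cones $\hat H_n$ are the wheels, and \eqref{band} recovers their known invariant $c_2=-1$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Part i) is Theorem \ref{thm:div} for the configurations of Example \ref{ex:graphs}.

For ii), note that $\mu\leq N-n<N$. So it suffices to find $G$ such that $M_c(Y_G^{dual})$ is a shift of $\LL^\mu$ modulo $\LL^{\mu+1}$. Let $d$ be the smallest index at which the minimum \eqref{mu} is attained. Then $n\geq2d-1$.

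Suppose $N\geq dn$, so that $\mu=r+N-dn$. Add to $\hat H_n$ a further $N-dn$ edges parallel to an existing one. Each of them multiplies $Y^{dual}$ by $\AAA^1$, and we conclude by \eqref{cone} and \eqref{band}.

Suppose $N<dn$. Then $d\geq2$ and $\mu=r$. The term with index $d-1$ in \eqref{mu} exceeds $r$, so $N-(d-1)n\geq2d-1$. Thus $\delta=dn-N$ satisfies $1\leq\delta\leq n-2d+1$. Write
\[
\delta=t(d-1)+j,\qquad t\geq0,\quad1\leq j\leq d-1.
\]
Then $n_0:=n-t-1\geq n-\delta\geq2d-1$. Apply Lemma \ref{lem:insert} to $H_{n_0}$ with $b=d-1-j$, take the cone over $H_{n_0}^+$, and attach $t$ pendant edges. The resulting graph has
\[
n_G=n_0+1+t=n,\qquad N_G=dn_0+b+1+t=dn-\delta=N,
\]
and $Y_G^{dual}\cong\GG_m^t\times Y(H_{n_0}^+)$. By \eqref{band} and Lemma \ref{lem:insert}, $M_c(Y(H_{n_0}^+))$ is a shift of $\LL^r$ modulo $\LL^{r+1}$. It is in particular divisible by $\LL^r$, so each factor $\GG_m$ only shifts it by $-1$ modulo $\LL^{r+1}$.
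\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Now $R=\ZZ[1/p]$. Put $n=n_G=h_G$.

i) Let $I,J$ be as in Definition \ref{def:adm}, and put $N'=2n-|I|-|J|$ and $n'=n-|J|\geq0$. Then
\[
N'-2n'=|J|-|I|>0,\qquad N'-n'=n-|I|\geq3.
\]
The complement of $\cV(\ph^J_I)$ is empty or comes from a configuration of type $(N',n')$. It is 3-divisible by Proposition \ref{prop:three}. Since $N'\geq3$, so is $\cV(\ph^J_I)$.

ii) Consider the open subset
\begin{equation}
\overline Y=\Big\{(a_e:b_e)_e\in(\PP^1)^{2n}:\ \sum_T\prod_{e\in T}a_e\prod_{e\notin T}b_e\neq0\Big\}.
\end{equation}
Its open part where no $b_e$ vanishes is $Y_G^{dual}$. The stratum where $b_e=0$ exactly for $e\in J$ is $Y^{dual}_{G\q J}$ if $J$ is a forest, and is empty otherwise. In the first case it comes from a configuration of type $(2n-|J|,n-|J|)$. For $J\neq\emptyset$ it is therefore 3-divisible by Proposition \ref{prop:three}. Hence $Y_G^{dual}\sim\overline Y$.

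Similarly, the open part where no $a_e$ vanishes is $Y_G^{par}$. The stratum where $a_e=0$ exactly for $e\in I$ is $Y^{par}_{G\backslash I}$ if $G\backslash I$ is connected, and is empty otherwise. Its type is $(2n-|I|,n-|I|)$, so $Y_G^{par}\sim\overline Y$.

Proposition \ref{prop:schwinger} gives $Y_G^{pos}\sim Y_G^{dual}[-2n]$ and $Y_G^{mom}\sim Y_G^{par}[-2n]$. The shift is even, so no sign appears in $K_0(Var_k)$. The divisibility by $\LL^2$ follows from Lemma \ref{lem:two} and these congruences.
\end{proof}

Counting points, we see that the four $c_2$ invariants agree at all prime powers and all loop orders $h_G\geq3$. The motives also give information in each cohomological degree.

\begin{corollary}\label{cor:real}
Consider geometric $\ell$-adic cohomology over $\FF_q$, with $\ell\nmid q$, and Betti cohomology over $\CC$. Let $i$ be any integer.
\begin{enumerate}
\item[i)] Let $G$ be connected with $n_G\geq1$, and let $\mu=\mu(N_G,n_G)$. Every Frobenius eigenvalue on $H^i_c(Z_G)$ is $q^\mu$ times an algebraic integer, and the Hodge filtration satisfies $F^\mu H^i_c(Z_G)=H^i_c(Z_G)$. For the graphs of Theorem \ref{thmB} ii), both statements fail in some degree if $\mu$ is replaced by $\mu+1$.
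\item[ii)] Let $G$ be log-divergent with $h_G\geq3$. The four groups
\[
H_c^{i+N_G}(Y_G^{mom}),\quad H_c^i(Y_G^{par}),\quad H_c^i(Y_G^{dual}),\quad H_c^{i+N_G}(Y_G^{pos})
\]
have the same multiset of Frobenius eigenvalues not divisible by $q^3$. They also have the same Hodge numbers $h^{2,b}$ for all $b$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $\ell$-adic and Hodge realizations \cite{CD3,Hub} give cohomological functors on $\cD^0$ that send $M_c(X)$ to $H^*_c(X)$. The eigenvalues on $H_c^*(X)$ are algebraic integers \cite{De}, and its Hodge types are nonnegative. So an object of $\cD^r$ has all eigenvalues divisible by $q^r$ and all Hodge types $(a,b)$ with $a,b\geq r$. Taking a generalized eigenspace or a Hodge component is exact. For the other eigenvalues and types, these functors therefore factor through $\cD^0/\cD^r$. Apply this to Theorems \ref{thmA} and \ref{thmB}.
\end{proof}

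The larger exponents also extend the duality beyond $\LL^3$, once a few boundary strata are kept.

\begin{corollary}
Let $0\leq j\leq3$, and let $G$ be log-divergent with $h_G\geq j+3$. Consider the open subset of $\overline Y$ where at most $j$ of the $a_e$ vanish, and the one where at most $j$ of the $b_e$ vanish. Their rational motives are congruent mod $\LL^{j+3}$. In particular, for $h_G\geq4$,
\[
[X_G]_q+\sum_e[X_{G\backslash e}]_q\equiv[Z_G]_q+\sum_e[Z_{G\q e}]_q\mod q^4,
\]
where deleting a bridge or contracting a self-loop gives the zero polynomial.
\end{corollary}
\begin{proof}
Let $n=h_G$. Each omitted stratum is empty or comes from a configuration of type $(2n-i,n-i)$ with $j<i\leq n$. By Theorem \ref{thm:div}, or trivially for $i=n$, its motive is divisible by $\LL$ to the power $\min(n,i+2,6)\geq j+3$. So both motives are congruent to $M_c(\overline Y)$.
\end{proof}

Two questions remain. The proof of Theorem \ref{thmB} takes direct summands with rational coefficients, and we do not know whether $\LL^{\mu(N_G,n_G)}$ always divides $[Z_G]$ in $K_0(Var_k)$. We have also proved optimality only for $Z_G$, and among graphs that may have multiple edges. For $X_G$, or for simple graphs, a larger exponent may hold in some ranges.

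\end{document}
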